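\documentclass[5p]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}
\begin{frontmatter}

\title{Photon flux from spinning-down PBHs in a stimulated ALP decay scenario:\\ energy-conserving bounds from diffuse light and source counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superradiant cloud of axion-like particles (ALPs) can turn the rotational energy of a primordial black hole (PBH) into photons by stimulated decay. This was recently used to claim $f_{PBH}<10^{-17}$ for $10^{-13}M_\odot<M<10^{-7}M_\odot$. We show that such a population stores too little energy, by more than nine orders of magnitude, to be excluded by the data used, and we derive the bounds that replace this claim. We solve the lasing equations including black hole spin-down and the leading ALP self-interactions. For ALPs with an enhanced photon coupling the luminosity decays exponentially, so the PBHs radiate like decaying dark matter with a lifetime proportional to $M^{-5}$. Those with gravitational coupling near $10^{-3}$ are still lasing today. For an initial spin of $0.9$ and the ALP parameters specified in the text, diffuse light gives $f_{PBH}<10^{-5}$ at $8\times10^{-14}M_\odot$, where microlensing gives no limit, and $f_{PBH}<6\times10^{-11}$ at $3.5\times10^{-7}M_\odot$. Counting individual line sources in a blind 21\,cm survey gives $f_{PBH}<10^{-13}$ at $2.4\times10^{-8}M_\odot$, at least ten orders of magnitude below microlensing. A bound survives for spins as low as $0.01$.
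\end{abstract}

\end{frontmatter}

\section{Introduction}

A boson of mass $\mu$ has hydrogen-like bound states around a black hole of mass $M$ when the coupling
\begin{equation}
\alpha=G\mu M=7.48\times10^{9}\,\frac{M}{M_\odot}\,\frac{\mu}{\rm eV}
\end{equation}
is small ($\hbar=c=1$). If the hole rotates, some of these states grow by superradiance \cite{Detweiler,Brito}. Rosa and Kephart found that a cloud of axions grown in this way can lase through the decay into two photons \cite{Rosa}. Numerical work has confirmed the instability and its saturation \cite{Ikeda,Spieksma}.

Garnica, Barranco and Ure\~na-L\'opez \cite{Garnica} compared the saturated luminosity with the diffuse background light. They reported that PBHs with $10^{-13}<M/M_\odot<10^{-7}$ make up a fraction $f_{PBH}<10^{-17}$ of the dark matter (DM) if $10^{-3}\,{\rm eV}<\mu<1\,{\rm eV}$. Their calculation holds the spin fixed and omits self-interactions. However, lasing eventually exhausts the spin \cite{Rosa,Shapiro}, and self-interactions prevent it unless the photon coupling is enhanced \cite{Baryakhtar}. We will see that the limit of Ref.~\cite{Garnica} is incompatible with energy conservation.

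This leaves microlensing as the established constraint. It reaches $f_{PBH}\sim10^{-3}$--$10^{-2}$ in this window and gives nothing below about $10^{-11}M_\odot$ \cite{Niikura,Mroz}. Several related signals have also been studied. Branco, Ferreira and Rosa \cite{Branco} applied decaying-DM limits to the spontaneous decay of axions ejected from PBH clouds, neglecting stimulation. Choi, Joh and Kadota \cite{Choi} bounded $f_{PBH}$ with the radio background, using stimulated decay in accreted halos, which requires axion DM. Imprints of superradiance on the microwave background were considered in Refs.~\cite{Pani,Blas}.

Here we obtain the light curve of a lasing PBH in closed form and use it to derive bounds that respect the energy budget. Our assumptions are the following.
\begin{itemize}
\item \textbf{Cloud model.} We use the kinetic model of Refs.~\cite{Rosa,Garnica}, in which only the $211$ level lases, together with the self-interaction rates of Refs.~\cite{Baryakhtar,Branco}. Overtones and self-gravity are omitted. We work to leading order in $\alpha$, which is below $10^{-2}$ in all our benchmarks.
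\item \textbf{ALP couplings.} The interaction is $-\frac14 g\phi F\tilde F$, with $g=\alpha_{EM}C_{a\gamma\gamma}/(2\pi f_a)$, and the quartic coupling is $\lambda=\mu^2/f_a^2$. Our numerical bounds take $C_{a\gamma\gamma}\ge10^5$, as is possible in photophilic models \cite{Farina,Sokolov}. No relic ALP population is assumed.
\item \textbf{PBH spin.} The holes are born with dimensionless spin $a_i$ and are not spun up later. We use $a_i=0.9$, motivated by formation in a matter era \cite{Harada}, and also consider $a_i=0.01$, as expected in a radiation era \cite{DeLuca}.
\item \textbf{PBH distribution.} The holes are isolated and trace the DM. Their mass function is monochromatic unless stated otherwise.
\item \textbf{Environment.} We neglect the plasma frequency. It reaches $\mu/2$ only for $n_e>7\times10^7\,{\rm cm^{-3}}$, even for our lightest ALP.
\end{itemize}

Section~\ref{sec:lasing} derives the lasing threshold and the light curve. Section~\ref{sec:bounds} establishes the energy ceiling and then obtains bounds from extragalactic light, from the Galactic line and from individual sources. Section~\ref{sec:concl} summarizes the results and their limitations.

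\section{Lasing by spinning-down PBHs}
\label{sec:lasing}

Let $N_a$ and $N_3$ be the occupations of the $211$ and $322$ levels, $N_\gamma$ the number of photons in the cloud, and $J=a^*GM^2$ the angular momentum of the hole. Combining the equations of Refs.~\cite{Rosa} and \cite{Branco} gives
\begin{subequations}\label{eq:sys}
\begin{align}
\dot N_a&=(\Gamma_s-\mathcal D)N_a\nonumber\\
&\quad-\Gamma_a\left[N_a(1+AN_\gamma)-B_1N_\gamma^2\right],\label{eq:Na}\\
\dot N_\gamma&=-\Gamma_eN_\gamma+2\Gamma_a\left[N_a(1+AN_\gamma)-BN_\gamma^2\right],\label{eq:Ng}\\
\dot N_3&=N_aN_3\left(\Gamma_DN_a-2\Gamma_RN_3\right),\label{eq:N3}\\
\dot J&=-\Gamma_sN_a ,\label{eq:J}
\end{align}
\end{subequations}
where $\mathcal D=2\Gamma_DN_aN_3-\Gamma_RN_3^2$. The decay and escape rates are $\Gamma_a=g^2\mu^3/64\pi$ and $\Gamma_e=\mu\alpha/\sqrt5$. The coefficients are $A=8\alpha^2/25$, $B_1=2\alpha^4/75$ and $B=2\alpha^3(\alpha+6)/75$. With $h=1+\sqrt{1-a^{*2}}$, the superradiant rate is
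\begin{equation}
\Gamma_s=\frac{\alpha^8\mu}{24}\,\delta,\qquad \delta=a^*-2\alpha h\simeq a^*-4\alpha .
\end{equation}
The last form has a relative error $O(\alpha)$. The processes $211\times211\to322\times{\rm BH}$ and $322\times322\to211\times\infty$ have rates \cite{Baryakhtar,Branco}
\begin{equation}
\Gamma_D=4\times10^{-7}\alpha^7\lambda^2h\mu,\qquad \Gamma_R=10^{-8}\alpha^4\lambda^2\mu .
\end{equation}
The quanta absorbed in the first process have $m=0$, so they do not enter Eq.~\eqref{eq:J}. Superradiance of the $322$ level is suppressed by a further factor $\alpha^4$ and is dropped.

\subsection{Threshold and saturation}

By Eq.~\eqref{eq:Ng}, gain exceeds escape when $N_a$ is above \cite{Rosa}
\begin{equation}
N_c=\frac{\Gamma_e}{2A\Gamma_a}=\frac{\kappa}{\alpha g^2\mu^2},\qquad \kappa=\frac{100\pi}{\sqrt5}=140.5 .
\label{eq:Nc}
\end{equation}
This value of $\kappa$ comes from treating the cloud as uniform, so we first test it against Maxwell's equations with the actual profile
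\begin{equation}
\psi=\frac{(x+iy)\,e^{-r/2r_0}}{\sqrt{64\pi r_0^5}},\qquad r_0=\frac1{\mu\alpha}.
\end{equation}
Since $\mu r_0\gg1$, the envelopes of two opposite waves on a straight line with coordinate $s$ obey \cite{Levkov}
\begin{equation}
(\partial_t+\partial_s)u=qv,\qquad(\partial_t-\partial_s)v=q^*u,
\end{equation}
with $q=g\sqrt{\mu N_a/8}\,\psi$. For a mode $e^{\sigma t}$ with ${\rm Re}\,\sigma>0$, define $\tan\theta=|u|/|v|$. Then
\begin{equation}
\frac{d\theta}{ds}\le|q|-{\rm Re}\,\sigma\,\sin2\theta\le|q| .
\end{equation}
With no incoming radiation, $\theta$ runs from $0$ to $\pi/2$. Growth therefore requires $\int|q|\,ds\ge\pi/2$. Exceeding $\pi/2$ is also sufficient when $q$ has constant phase along the line. Both criteria are known \cite{Levkov,Klaus}, and we now apply them to $\psi$.

Measure lengths in units of $2r_0$ and put $\mathcal A=\int\sqrt{x^2+y^2}\,e^{-r}ds$. The condition $\int|q|\,ds=\pi/2$ is Eq.~\eqref{eq:Nc} with $\kappa=8\pi^3/\mathcal A^2$. Any line with impact parameter $b$ has
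\begin{equation}
\mathcal A\le\int re^{-r}ds=2b^2K_0(b)+2bK_1(b)<2.13,
\end{equation}
where the maximum lies at $K_0=bK_1$, or $b\simeq0.60$. A line parallel to the spin axis has constant phase and $\mathcal A=2b^2K_1(b)$, which equals $1.259$ at $b=1.3$. Hence the true threshold satisfies
\begin{equation}
54<\kappa<157 .
\label{eq:kappa}
\end{equation}
The kinetic value lies in this range, and we use it below.

Starting from one quantum, the cloud reaches threshold at
\begin{equation}
t_{\rm on}=\Gamma_s^{-1}\ln N_c .
\end{equation}
We need the regime $\Gamma_a\ll\Gamma_s\ll\Gamma_e$. Above threshold we may then drop spontaneous decay and the $B_1$ term, which have relative sizes $\Gamma_a/\Gamma_s$ and $\alpha^2\Gamma_s/\Gamma_e$. Put $\Gamma=\Gamma_s-\mathcal D$, $X=N_a/N_c$ and $Y=A\Gamma_aN_\gamma/\Gamma$. Using $2B/A\simeq\alpha$, and for slowly varying $\Gamma>0$,
\begin{equation}
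\dot X=\Gamma X(1-Y),\qquad \dot Y=Y\left[\Gamma_e(X-1)-\alpha\Gamma Y\right].
\label{eq:LV}
\end{equation}
This is a damped Lotka--Volterra system with fixed point $Y=1$ and $X_0=1+\alpha\Gamma/\Gamma_e\simeq1$. The function
\begin{equation}
V=\Gamma_e(X-X_0\ln X)+\Gamma(Y-\ln Y)
\end{equation}
obeys $\dot V=-\alpha\Gamma^2(Y-1)^2$, so the fixed point attracts every positive solution. Small oscillations have frequency $\sqrt{\Gamma\Gamma_e}$ and damping rate $\alpha\Gamma/2$.

Even before the oscillations die out, averaging $\dot X/X$ and $\dot Y/Y$ over many cycles gives $\langle Y\rangle=1$ and $\langle X\rangle=X_0$. The mean luminosity $L=\mu\Gamma_e\langle N_\gamma\rangle/2$ and the mean torque are thus
\begin{equation}
L=\mu N_c(\Gamma_s-\mathcal D),\qquad \dot J=-\Gamma_sN_c .
\label{eq:clamp}
\end{equation}

\subsection{Light curve}

Each extracted quantum carries energy $\mu$ and one unit of angular momentum. The total mass change is therefore $|\Delta M|/M\simeq\alpha|\Delta a^*|$, and $M$ is constant to leading order. Because $N_c$ does not depend on the spin, the torque equation is linear: $\dot\delta=-\delta/\tau$, with
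\begin{equation}
\tau=\frac{24GM^2}{\alpha^8\mu N_c}=\frac{24g^2}{\kappa G\mu\alpha^5}
=1.68\,{\rm s}\;\frac{g_{11}^2}{\alpha^5}\,\frac{\rm eV}{\mu}.
\label{eq:tau}
\end{equation}
Here $g_{11}=g/(10^{-11}\,{\rm GeV^{-1}})$. We have neglected the spin stored in the cloud, $N_c/GM^2=\kappa G/(g^2\alpha^3)$, which is below $10^{-3}$ in all our benchmarks.

Self-interactions leave $\tau$ unchanged, but they divert part of the power. At $N_a=N_c$, Eq.~\eqref{eq:N3} is logistic, so $N_3$ rises monotonically towards $\Gamma_DN_c/2\Gamma_R$. The drain $\mathcal D$ increases with $N_3$ on this interval. Therefore $\mathcal D\le3\Gamma_D^2N_c^2/4\Gamma_R\equiv\alpha^8\mu\,\delta_q/24$, where
\begin{equation}
\delta_q=\frac{2.9\times10^{-4}\kappa^2h^2}{(gf_a)^4}\le\left(\frac{1.9\times10^3}{C_{a\gamma\gamma}}\right)^4 .
\end{equation}
Both masses have cancelled in this expression. With $\delta_i=a_i-4\alpha$, the luminosity per unit mass, $\ell=L/M$, satisfies
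\begin{equation}
\ell(t)\ge\frac{\alpha}{\tau}\left[\delta_i\,e^{-(t-t_{\rm on})/\tau}-\delta_q\right],\qquad t>t_{\rm on},
\label{eq:full}
\end{equation}
as long as the bracket is positive. Equality holds once the $322$ level has saturated.

For $C_{a\gamma\gamma}\lesssim10^3$ we have $\delta_q>1$, and there is no sustained lasing, in agreement with Ref.~\cite{Baryakhtar}. In particular, the mechanism gives no bound for a standard QCD axion.

At small $\alpha$ one more channel must be checked, $211\times211\to100\times\infty$ \cite{Baryakhtar,Bottaro}. It feeds the ground state at a rate $1.3\times10^{-7}\alpha^4\lambda^2\mu N_a^2$ per quantum \cite{Baryakhtar}. The hole absorbs that state at the rate $8h\alpha^5\mu$, which is the horizon area times $|\psi_{100}(0)|^2$. At $N_a=N_c$ the state stays empty if
\begin{equation}
(gf_a)^4>3.2\times10^{-4}\,\alpha^{-3}.
\end{equation}
For $C_{a\gamma\gamma}\ge10^5$, or $gf_a\ge116$, this holds whenever $\alpha>1.3\times10^{-4}$. It also gives $\delta_q<2\times10^{-7}$, which is negligible.

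Dropping $t_{\rm on}$ from the exponent in Eq.~\eqref{eq:full} only lowers the signal. We therefore use
\begin{equation}
\ell(t)=\frac{\alpha\,\delta_i}{\tau}\,e^{-t/\tau},\qquad t>t_{\rm on}.
\label{eq:ell}
\end{equation}
\emph{A population of lasing PBHs thus radiates like a DM component of fraction $f_{PBH}\alpha\delta_i$ that decays with lifetime $\tau$ into photons of frequency $\nu_0=\mu/4\pi$.} In the kinetic model the line has fractional width $\alpha$ \cite{Rosa}.

The lifetime equals the age of the Universe, $t_0=4.35\times10^{17}$\,s, at
\begin{subequations}\label{eq:star}
\begin{align}
\alpha_*&=3.29\times10^{-4}\,g_{11}^{2/5}(\mu/{\rm eV})^{-1/5},\\
M_*&=4.40\times10^{-14}M_\odot\,g_{11}^{2/5}(\mu/{\rm eV})^{-6/5}.
\end{align}
\end{subequations}
In terms of $m=M/M_*$, we have $\tau=t_0m^{-5}$ and
\begin{equation}
\ell(t_0)=\frac{\alpha_*\delta_i}{t_0}\,m^6e^{-m^5}.
\label{eq:today}
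\end{equation}
The holes that shine today have $M\simeq M_*$, while much heavier ones have already spun down. Since $\alpha_*\propto\kappa^{-1/5}$, the whole range \eqref{eq:kappa} shifts $M_*$ and the peak of $\ell(t_0)$ by only $-2\%$ to $+21\%$.

For every benchmark below,
\begin{equation}
\frac{t_{\rm on}}{\tau}=\frac{\kappa G\ln N_c}{g^2\alpha^3\delta_i}\le0.12 ,
\end{equation}
so lasing starts in time. Also $L/r_0^2<10^{25}\,{\rm W\,m^{-2}}$, far below the Schwinger intensity of order $10^{33}\,{\rm W\,m^{-2}}$, so pair creation \cite{Shapiro} is absent.

\section{Bounds on the PBH fraction from background radiation and individual sources}
\label{sec:bounds}

We take a mean DM density $\rho_{DM}=1.26\,{\rm keV\,cm^{-3}}$, with $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.315$ \cite{Planck}. In intensity units,
\begin{equation}
I_0\equiv\rho_{DM}/4\pi=4.83\ {\rm erg\,cm^{-2}s^{-1}sr^{-1}}.
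\end{equation}
Our benchmark $g_{11}=4$ lies below the globular cluster limit $g_{11}<4.7$ \cite{Dolan}. At $\mu$eV masses, where pulsar limits also apply \cite{Noordhuis}, we choose much smaller couplings. The results are collected in Table~\ref{tab:bounds}.

\subsection{The energy ceiling}

A black hole can give up at most a fraction $\epsilon=1-1/\sqrt2=0.293$ of its mass \cite{Christodoulou}. Redshift only reduces the photon energy. For any emission history and any model of the cloud, the bolometric extragalactic intensity therefore obeys
\begin{equation}
I\le\epsilon f_{PBH}I_0\simeq1.4\times10^{6}f_{PBH}\ {\rm nW\,m^{-2}sr^{-1}}.
\label{eq:ceil1}
\end{equation}

In the Galaxy, a luminosity that has been constant or decreasing for a time $T$ has $\ell\le\epsilon/T$. The DM column averaged over the aperture of Ref.~\cite{Garnica} is $\Sigma<10^{24}\,{\rm GeV\,cm^{-2}}$, even towards the Galactic centre. Thus
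\begin{equation}
I=\frac{f_{PBH}\ell\,\Sigma}{4\pi}<9\times10^{7}f_{PBH}\frac{t_0}{T}\ {\rm nW\,m^{-2}sr^{-1}}.
\label{eq:ceil2}
\end{equation}

Reference~\cite{Garnica} spreads its signals over a band $\Delta\lambda\sim\lambda$ in wavelength. The four measurements in its Table~1 all exceed $4\,{\rm nW\,m^{-2}sr^{-1}}$ per logarithmic interval. That comparison cannot exclude $f_{PBH}$ below about $3\times10^{-6}$ from Eq.~\eqref{eq:ceil1}, or below $4\times10^{-8}$ from Eq.~\eqref{eq:ceil2} with $T\simeq t_0$. To reach $10^{-17}$, the PBHs on the line of sight would have to be seen switching on together within the last three years.

Equation~\eqref{eq:tau} locates the problem. Take $f_a=10^{11}$\,GeV, $C_{a\gamma\gamma}=1$ and $\alpha=0.1$, and ignore self-interactions. Then $\tau$ is $0.2$\,s at $\mu=1$\,eV and four minutes at $\mu=10^{-3}$\,eV. The fixed-spin calculation maintains this luminosity for a Hubble time.

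\subsection{Constraints from extragalactic light}

The comoving energy emitted in an interval $dt=d\ln\nu/H$ is $f_{PBH}\rho_{DM}\ell\,dt$. It reaches us at $\nu=\nu_0/(1+z)$, reduced by a factor $1+z$. Hence
\begin{equation}
\nu I_\nu=\frac{f_{PBH}I_0\,\ell(t_z)}{(1+z)H(z)},\qquad\nu<\nu_0 .
\label{eq:EBL}
\end{equation}

For holes that have already spun down we evaluate this at $t_z=\tau$. In matter domination $H\tau=2/3$ and $t_z=1.25\,t_0(1+z)^{-3/2}$, so that $1+z=1.16\,m^{10/3}$. Requiring the signal to stay below the observed intensity gives
\begin{equation}
f_{PBH}<\frac{2e}{3}\,\frac{1+z}{\alpha\,\delta_i}\,\frac{(\nu I_\nu)_{\rm obs}}{I_0}.
\label{eq:EBLbound}
\end{equation}
We use this for $4\le1+z\le200$, that is $1.45\le m\le4.7$.

The infrared background at a wavelength of 1\,mm is $0.3\,{\rm nW\,m^{-2}sr^{-1}}$ \cite{Fixsen98}, and we allow twice this value. At this wavelength $1+z=403\,\mu/{\rm eV}$, which gives the second and third rows of Table~\ref{tab:bounds}.

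The radio background in excess of the CMB is fitted by $24.1\,{\rm K}\,(\nu/310\,{\rm MHz})^{-2.6}$ \cite{Fixsen11}. Between 22\,MHz and 3.4\,GHz we allow $2\,{\rm K}\,(\nu/{\rm GHz})^{-2.6}$, which is about $70\%$ higher. This corresponds to $(\nu I_\nu)_{\rm obs}=6.1\times10^{-10}(\nu/{\rm GHz})^{0.4}\,{\rm erg\,cm^{-2}s^{-1}sr^{-1}}$. Whenever $\nu_0/(1+z)$ falls in this band, Eqs.~\eqref{eq:star} and \eqref{eq:EBLbound} give
\begin{equation}
f_{PBH}<1.4\times10^{-6}\,\frac{m}{\delta_i}\left(\frac{\mu}{\rm meV}\right)^{3/5}g_{11}^{-2/5}.
\label{eq:radio}
\end{equation}

For holes that still shine, the spectrum \eqref{eq:EBL} ends in a sharp edge at $\nu_0$. Its height in brightness temperature is
\begin{equation}
k_B\Delta T=\frac{f_{PBH}I_0\,\ell(t_0)}{2\nu_0^3H_0}.
\label{eq:edge}
\end{equation}
The EDGES sky-averaged spectrum covers 51--99\,MHz in 123 channels of 390.6\,kHz. A smooth nine-parameter fit leaves an rms residual of $0.025$\,K \cite{Bowman}, so the squared residuals sum to $0.077\,{\rm K}^2$. We use only this smoothness, and not the interpretation of the fitted absorption trough.

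A smooth curve cannot follow a jump. The two channels flanking a jump of 1\,K would alone contribute about $0.5\,{\rm K}^2$, six times the observed total. We therefore require $\Delta T<1$\,K. For $\mu=0.65\,\mu$eV, or $\nu_0=78.6$\,MHz, this means $f_{PBH}\ell(t_0)<6.8\times10^{-32}\,{\rm s^{-1}}$. With $g_{11}=0.05$ and $m=1$ we have $\ell(t_0)=1.3\times10^{-21}\,{\rm s^{-1}}$, and so
\begin{equation}
f_{PBH}<6\times10^{-11}\quad\text{at}\quad M=3.5\times10^{-7}M_\odot .
\end{equation}

\subsection{Constraints from the Milky Way line}

We adopt a Navarro--Frenk--White halo with $r_s=21$\,kpc and a density $0.4\,{\rm GeV\,cm^{-3}}$ at the solar radius of 8\,kpc, so that $\rho_s=0.29\,{\rm GeV\,cm^{-3}}$. The column is smallest towards the anticentre. With $x_\odot=8/21$, every direction has
\begin{equation}
\Sigma\ge\rho_sr_s\left[\ln\frac{1+x_\odot}{x_\odot}-\frac1{1+x_\odot}\right]>10^{22}\,\frac{\rm GeV}{\rm cm^{2}}.
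\end{equation}
A limit $I_{\max}$ on the line intensity implies $f_{PBH}\ell(t_0)<\Gamma_{\max}\equiv4\pi I_{\max}/\Sigma$. By Eq.~\eqref{eq:today}, for all masses with $t_{\rm on}<t_0$,
\begin{equation}
f_{PBH}<\frac{t_0\Gamma_{\max}}{\alpha_*\delta_i}\,\frac{e^{m^5}}{m^6}.
\label{eq:line}
\end{equation}
Like the extragalactic bounds, this averages over many randomly oriented sources and is unaffected by beaming or pulsing. We apply it at $m=1$ in three bands.

\emph{Near infrared.} JWST blank-sky spectra give $\Gamma_{\max}^{-1}=2.4\times10^{26}$\,s at $\mu=1$\,eV, for the halo model of Ref.~\cite{Janish}. The intrinsic width adds $50\,{\rm km\,s^{-1}}$ in quadrature to a Doppler and instrumental dispersion of $200\,{\rm km\,s^{-1}}$, which is a $3\%$ effect. Since $\ell(t_0)=4.3\times10^{-22}\,{\rm s^{-1}}$, we find
\begin{equation}
f_{PBH}<1\times10^{-5}\quad\text{at}\quad M=7.7\times10^{-14}M_\odot .
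\end{equation}
Here $4\alpha$ is only $0.0023$, so a high spin is not needed. For $a_i=0.01$ we have $\delta_i=0.0077$ and $t_{\rm on}=0.04\,t_0$, and the limit is $f_{PBH}<1.2\times10^{-3}$.

\emph{Millimetre.} For $\mu=1$\,meV the line is at 121\,GHz. The FIRAS residuals there, increased by twice their errors, are below $65\,{\rm kJy\,sr^{-1}}$ \cite{Fixsen96}. Allowing this value in three channels of 13.6\,GHz gives $\Gamma_{\max}=2.1\times10^{-26}\,{\rm s^{-1}}$ and $f_{PBH}<1.3\times10^{-5}$.

\emph{Radio.} At 78.6\,MHz the line fits within three EDGES channels. If we attribute the entire residual to them, their temperatures sum to at most $(3\times0.077)^{1/2}\,{\rm K}=0.48$\,K. We raise this to $0.65$\,K to allow for the part absorbed by the fit, roughly $3\times9/123$ of the line. This gives $\Gamma_{\max}=3.8\times10^{-34}\,{\rm s^{-1}}$ and $f_{PBH}<3\times10^{-13}$. This number is conditional, because a narrow line might have been removed as interference. The edge in Eq.~\eqref{eq:edge} would survive such a cut.

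The PBH mass need not be tuned to $M_*$. If $\Psi=df_{PBH}/d\ln M$ varies slowly near $M_*$ and $t_{\rm on}\ll t_0$ there, Eq.~\eqref{eq:today} integrates to
\begin{equation}
\int\Psi\,\ell(t_0)\,d\ln M\simeq\frac{\Gamma(6/5)}{5}\,\frac{\alpha_*\delta_i}{t_0}\,\Psi(M_*).
\end{equation}
Since $e\,\Gamma(6/5)/5=0.50$, the line and edge limits on $\Psi(M_*)$ are about twice the monochromatic limits at $m=1$.

\begin{table*}[t]
\centering
\caption{Upper limits on $f_{PBH}$ for $a_i=0.9$ and $C_{a\gamma\gamma}\ge10^5$. Each row assumes the ALP in its first two columns. The dagger marks the limit that requires the line to have survived interference excision.}
\label{tab:bounds}
\begin{tabular}{cccclc}
\hline\hline
$\mu$ (eV)&$g_{11}$&$\alpha$&$M/M_\odot$&Observable&Limit on $f_{PBH}$\\
\hline
$1$&4&$5.7\times10^{-4}$&$7.7\times10^{-14}$&JWST line, Eq.~\eqref{eq:line}&$1\times10^{-5}$\\
$10^{-1}$&4&$2.6\times10^{-3}$&$3.5\times10^{-12}$&Background at 1\,mm, Eq.~\eqref{eq:EBLbound}&$4\times10^{-3}$\\
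$10^{-2}$&4&$2.1\times10^{-3}$&$2.8\times10^{-11}$&Background at 1\,mm, Eq.~\eqref{eq:EBLbound}&$5\times10^{-4}$\\
$10^{-3}$&4&$2.3\times10^{-3}$&$3.0\times10^{-10}$&FIRAS line, Eq.~\eqref{eq:line}&$1.3\times10^{-5}$\\
$10^{-3}$&4&$6.8\times10^{-3}$&$9.1\times10^{-10}$&Radio background, Eq.~\eqref{eq:radio}&$3\times10^{-6}$\\
$10^{-4}$&4&$7.2\times10^{-3}$&$9.7\times10^{-9}$&Radio background, Eq.~\eqref{eq:radio}&$5\times10^{-7}$\\
$1.122\times10^{-5}$&0.3&$2.0\times10^{-3}$&$2.4\times10^{-8}$&ALFALFA counts, Eq.~\eqref{eq:counts}&$1\times10^{-13}$\\
$6.5\times10^{-7}$&0.05&$1.7\times10^{-3}$&$3.5\times10^{-7}$&EDGES edge, Eq.~\eqref{eq:edge}&$6\times10^{-11}$\\
$6.5\times10^{-7}$&0.05&$1.7\times10^{-3}$&$3.5\times10^{-7}$&EDGES line$^\dagger$, Eq.~\eqref{eq:line}&$3\times10^{-13}$\\
\hline\hline
\end{tabular}
\end{table*}

\subsection{Constraints from individual PBHs in the Milky Way}

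Lowering $f_{PBH}$ makes the sources rarer but leaves each one equally bright. A survey with flux threshold $S$ sees a lasing hole out to $d=(L/4\pi S)^{1/2}$. If it covers a solid angle $\Omega$ with efficiency $\eta$, the expected number of detections obeys
\begin{equation}
\mathcal N\ge\eta f_{PBH}\,\frac{\rho_{\min}}{M}\,\frac{\Omega}{3}\left(\frac{M\ell(t_0)}{4\pi S}\right)^{3/2},
\label{eq:counts}
\end{equation}
where $\rho_{\min}$ is the smallest DM density within $d$. At uniform density, a beam pattern $P$ of unit mean multiplies this by $\langle P^{3/2}\rangle\ge1$, by Jensen's inequality. We take isotropic emission.

Blind surveys for neutral hydrogen have already recorded the relevant data. Consider $\mu=11.22\,\mu$eV, $g_{11}=0.3$ and $m=1$. Then
\begin{equation}
M=2.36\times10^{-8}M_\odot,\qquad L=6.3\times10^{25}\,{\rm erg\,s^{-1}}.
\end{equation}
The emission is steady by now, since the damping exponent of Eq.~\eqref{eq:LV} is $\int\alpha\Gamma_s\,dt/2\simeq40$. The line lies at 1357\,MHz and has a velocity width $\alpha c\simeq600\,{\rm km\,s^{-1}}$. Such a PBH looks like the 21\,cm line of a galaxy receding at $14\,000\,{\rm km\,s^{-1}}$.

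The ALFALFA survey \cite{Haynes18} assigns to a line of flux $S_{21}$ the hydrogen mass
\begin{equation}
M_{HI}=2.356\times10^5M_\odot\left(\frac{D}{\rm Mpc}\right)^2\frac{S_{21}}{\rm Jy\,km\,s^{-1}},
\end{equation}
where $D=cz/(70\,{\rm km\,s^{-1}Mpc^{-1}})$. For nearly all PBHs, halo motions and the correction to the CMB frame shift $cz$ by less than $1000\,{\rm km\,s^{-1}}$. They would be placed at $186<D/{\rm Mpc}<214$. Any of them with $S_{21}>4.9\,{\rm Jy\,km\,s^{-1}}$ would then be catalogued with $M_{HI}>10^{10.6}M_\odot$. This flux is twice the $90\%$ completeness limit for that line width \cite{Haynes11}.

Very few sources have such large masses. The ALFALFA sample tabulated in Ref.~\cite{Guo} covers about $6500\,{\rm deg^2}$ out to 214\,Mpc. It has 1058, 219 and 31 sources in the bins of width 0.2 centred on $\log_{10}(M_{HI}/M_\odot)=10.3$, $10.5$ and $10.7$. Allowing for the exponentially falling tail, we take at most 40 sources above $10^{10.6}M_\odot$. We let all of them be PBHs, whatever their velocity or optical counterpart. Poisson statistics then give $\mathcal N<53$ at $95\%$ confidence.

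The flux cut corresponds to at most $S=2.4\times10^{-19}\,{\rm erg\,cm^{-2}s^{-1}}$, so $d=1.48$\,kpc and $\rho_{\min}=8.0\times10^6M_\odot\,{\rm kpc^{-3}}$. We take $\Omega=1.98$\,sr, and $\eta=0.8$ to allow for incompleteness and interference. Equation~\eqref{eq:counts} gives $\mathcal N\ge5.8\times10^{14}f_{PBH}$, and therefore
\begin{equation}
f_{PBH}<1\times10^{-13}\quad\text{at}\quad M=2.4\times10^{-8}M_\odot .
\label{eq:main}
\end{equation}

Fewer than $2\%$ of the $31\,500$ catalogued sources lack a stellar counterpart \cite{Haynes18}. Adding all of these to the count, regardless of flux and velocity, would still give $f_{PBH}<1.3\times10^{-12}$. For other ALP masses whose line falls at smaller apparent distance, the limit scales approximately as $D^{-3}$.

Source counts improve as $\Omega S^{-3/2}$ and are not limited by the diffuse sky brightness. For the same parameters, Eq.~\eqref{eq:counts} shows that an all-sky search with no unidentified line above about $10^{-20}\,{\rm erg\,cm^{-2}s^{-1}}$ would reach $f_{PBH}\sim10^{-17}$. This last figure is a forecast.

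\section{Conclusions}
\label{sec:concl}

Stimulated decay holds a superradiant cloud at a spin-independent occupation number. As a result the hole spins down exponentially, on the time scale \eqref{eq:tau}, and a PBH population radiates like decaying DM. The holes that are luminous today have $\alpha\sim10^{-3}$, where the small-$\alpha$ expansion is accurate and modest spins can suffice.

The limit $f_{PBH}<10^{-17}$ of Ref.~\cite{Garnica} conflicts with the energy ceilings \eqref{eq:ceil1} and \eqref{eq:ceil2}, and we do not recover that number. In its place we obtain the limits of Table~\ref{tab:bounds}, which span the same PBH mass window. To our knowledge they are the first abundance bounds from superradiant lasing that include spin-down, and the first from counting lasing PBHs in a spectral-line survey. They constrain asteroid masses that microlensing does not reach, and at $2.4\times10^{-8}M_\odot$ they improve on microlensing by at least ten orders of magnitude.

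The bounds require a photophilic ALP, and each ALP constrains at most about a decade in PBH mass around $M_*$. The FIRAS, EDGES and background thresholds are conservative readings of published measurements, not new likelihood analyses. Equation~\eqref{eq:main} applies to a narrow band of ALP masses and uses the line width of the kinetic model; a much narrower line might be treated differently by the survey pipeline. Finally, we have not followed the overtones of the cloud. If they multiply the torque and luminosity by a constant factor $K$, then $M_*$ and the peak of $\ell(t_0)$ change only by $K^{-1/5}$.

\end{document}
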